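\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\s}{\mathfrak s}
\newcommand{\tm}{\tilde\mu}
\newcommand{\lin}{\operatorname{lin}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\no}[1]{\|#1\|}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\newcommand{\ket}[1]{|#1\rangle}

\title[Exact generalized eigenvalue expansions]{Exact generalized eigenvalue expansions and the size of generalized eigenvectors}
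\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\subsection*{Abstract}
We determine how small the generalized vectors diagonalizing a positive
sesquilinear form measure can be made by a choice of orthonormal basis.
Coordinates of order $\sqrt{\log n}$ can always be achieved, and this is
optimal, including the constant. For a normal operator in a separable
Hilbert space we construct a basis in which the expansion is exact: the
generalized eigenvalues are precisely the points of the spectrum, and at
every point the eigenvectors occurring in the expansion generate all
those of any prescribed growth. They can be taken arbitrarily close to
square summable, in particular in $\ell^p$ for all $p>2$. If the essential
spectrum is non-empty, an exact expansion exists in a Gelfand triple
isomorphic to that of Schwartz. The least possible growth of the
eigenvectors is then a power of $\log\log n$, whose exponent we determine.

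\subsection*{Mathematics Subject Classification}
47A70 (Primary); 47A07, 47B15, 42C05 (Secondary).

\subsection*{Keywords and phrases}
Sesquilinear form measure, normal operator, generalized eigenvector, tight
rigging, spectral multiplicity, Bernstein--Markov inequality.

\section{Introduction}

In Dirac's formalism every point of the spectrum of an observable is an
eigenvalue, and the spectral theorem is an expansion in the corresponding
eigenvectors. The classical justification uses rigged Hilbert spaces
\cite{Ber,GV}. Hyt\"onen, Pellonp\"a\"a and Ylinen \cite{HPY} gave a measure
theoretic one, which applies to any positive sesquilinear form measure on
a vector space $V$ with a countable basis $(e_n)$. They diagonalize the
measure by functionals $\ket{d_k(\omega)}$ on $V$. For the spectral measure
of a normal operator $T$, with $V$ invariant under $T$ and $T^*$, these are
almost everywhere generalized eigenvectors. The diagonalization has since
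been extended to nonpositive measures \cite{HPY2} and applied to quantum
observables, see e.g.\ \cite{HP}.

Two things separate these results from the finite dimensional picture.
One is the \emph{size} of the functionals. The available estimate is
$(\varrho_n\<e_n|d_k(\omega)\>)_n\in\ell^2$ for a given $\varrho\in\ell^2$. This is the
Hilbert--Schmidt condition of the classical theory, and it allows the
coordinates to grow like $\sqrt n$. The other is \emph{exactness}. Points of
the spectrum may fail to be generalized eigenvalues, and there may be
eigenvectors which play no part in the expansion. The last section of
\cite{HPY} exhibits a self-adjoint operator with a bounded generalized
eigenvector whose eigenvalue is not even in the spectrum, and leaves the
relation between the two notions for further study.

We settle both matters by choosing the basis. For a positive sesquilinear
form measure we show that any given test space has an orthonormal basis with
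\[
 \int\limsup_{n\to\infty}\frac1{\log n}\sum_k|\<e_n|d_k(\omega)\>|^2\,d\mu(\omega)\le1,
\]
and that for a certain semispectral measure equality holds in every basis.
Our main result, Theorem~\ref{th:main}, concerns an arbitrary normal operator
$T$. Given a function $h(n)\to\infty$, however slow, and a sequence $(M_n)$,
however fast, it provides a basis in which $T$ has a row and column finite
matrix, every point of the spectrum is a generalized eigenvalue, and
\[
 \sum_{l\le n}|\<e_l|d_k(\lambda)\>|^2=O(h(n)),\qquad
 \<e_n|d_k(\lambda)\>=O(h(n)/\sqrt n).
\]
Moreover, at every $\lambda\in\C$ the $\ket{d_k(\lambda)}$ generate all eigenvectors with
coordinates $O(M_n)$. If the essential spectrum is non-empty and
$h(n)=(\log\log n)^\gamma$ with $\gamma>2$, then $T$ and $T^*$ can in addition be made
continuous on the space of rapidly decreasing sequences. For self-adjoint
$T$ one needs only $\gamma>1$. Both thresholds are sharp.

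Riggings without generalized eigenvalues outside the spectrum are called
\emph{tight}. They were studied by Babbitt \cite{Bab}, Napi\'orkowski
\cite{Nap} and Fredricks \cite{Fre}; see \cite{AT} for a recent account. We
claim no novelty for the mere existence of some tight rigging. For particular
classes of operators, theorems of Shnol type identify the spectrum with the
closure of the set of energies having polynomially bounded solutions, see
e.g.\ \cite{Han}. To our knowledge the size estimates above, their
optimality, and their combination with exactness at every point are new.
Note that in the exactness statement the eigenvalue equation is imposed on
$T$ alone, and the equation for $T^*$ follows. This is false for
multiplication by $z$ on smooth test functions in the plane, where
derivatives of point masses are additional eigenvectors.

Several ideas are borrowed. Spreading a few vectors over a large orthonormal
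block goes back to Olevski\u\i\ \cite{Ole} and to Ovsepian and Pe\l czy\'nski
\cite{OP}. Random changes of basis are a familiar tool for orthonormal
systems, see e.g.\ \cite{LL}. Our choice of a weight adapts the construction
of Bernstein--Markov measures described in \cite{BLPW}, using the optimal
measures of Kiefer and Wolfowitz \cite{KW}. The lower bound for $\gamma$ follows
the approximate eigenvector method of Kiselev and Last \cite{KL}.

Sec.~\ref{sec:prelim} fixes the notation, and Sec.~\ref{sec:size} treats
general form measures. In Sec.~\ref{sec:test} we prepare test functions for
a normal operator, and in Sec.~\ref{sec:exact} we construct the exact
expansion. Sec.~\ref{sec:limits} shows in what sense it is best possible.

\section{Preliminaries on diagonalizations}\label{sec:prelim}

We write $\N=\{0,1,\dots\}$. Scalars are complex, and inner products are linear
in the second variable. Let $V$ be an inner product space of countably
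infinite algebraic dimension. By an \emph{orthonormal basis of $V$} we mean an
orthonormal Hamel basis. The space of antilinear functionals on $V$ is
$V^\times$. The value of $\ket d\in V^\times$ at $\phi$ is $\<\phi|d\>$, and $\<d|\phi\>$ is its
conjugate.

A \emph{positive sesquilinear form measure} (PSFM) on a measurable space
$(\Omega,\Sigma)$ assigns to each $X\in\Sigma$ a positive sesquilinear form $E_X$ on $V$, so
that every $X\mapsto E_X(\phi,\psi)$ is a complex measure. We assume that
\begin{equation}\label{eq:norm}
 E_\Omega(\phi,\phi)\le\no\phi^2,\qquad\phi\in V.
\end{equation}
This holds for a semispectral measure with the original inner product. For
a general PSFM it is achieved by adding $E_\Omega$ to any inner product on $V$.

By \cite[Theorem 4.5]{HPY} there are a finite measure $\mu$ and weakly
$\mu$-measurable maps $\omega\mapsto\ket{d_k(\omega)}\in V^\times$, $k\in\N$, such that
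\begin{equation}\label{eq:diag}
 E_X(\phi,\psi)=\int_XC_\omega(\phi,\psi)\,d\mu(\omega),\qquad
 C_\omega(\phi,\psi)=\sum_{k}\<\phi|d_k(\omega)\>\<d_k(\omega)|\psi\>.
\end{equation}
The $\ket{d_k(\omega)}$ are linearly independent for $k<m(\omega)$ and zero for $k\ge m(\omega)$,
where $m(\omega)\in\N\cup\{\infty\}$. For fixed $\omega$ and $\phi$, only finitely many
$\<\phi|d_k(\omega)\>$ are non-zero. We call such a family a \emph{diagonalization of
$E$ with multiplicity $m$}.

\begin{definition}
A \emph{gauge} is a nondecreasing unbounded function $h:\N\to[1,\infty)$. Relative
to an orthonormal basis $(e_n)$, a functional $\ket d$ is \emph{$h$-small} if
\[
 \sum_{l\le n}|\<e_l|d\>|^2=O(h(n))\quad\text{and}\quad\<e_n|d\>=O(h(n)/\sqrt n).
\]
It is \emph{tempered} if $\<e_n|d\>=O(n^r)$ for some $r$.
\end{definition}

For $h(n)=\log(n+3)$, the coordinates of an $h$-small functional lie in $\ell^p$
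for every $p>2$. Also, for any sequence $\varrho_n\to0$ there is a gauge $h$ such
that $(\varrho_n\<e_n|d\>)\in\ell^2$ whenever $\ket d$ is $h$-small. Indeed, take
$n_1<n_2<\cdots$ with $|\varrho_n|\le2^{-j}$ for $n\ge n_j$, and let $h=2^j$ on
$[n_j,n_{j+1})$. Thus $h$-smallness for arbitrary gauges replaces the
requirement $\varrho\in\ell^2$ of \cite[Secs.~6 and 8]{HPY} by $\varrho\in c_0$.

\begin{lemma}\label{lem:flat}
Let $Z$ be an $r$-dimensional subspace of an $N$-dimensional inner product
space $W$. Then $W$ has an orthonormal basis all of whose members $e$ satisfy
$|\<\zeta|e\>|\le(r/N)^{1/2}\no\zeta$ for $\zeta\in Z$.
\end{lemma}

\begin{proof}
Extend an orthonormal basis of $Z$ to one of $W$, say $(f_j)_{j<N}$. The vectors
$N^{-1/2}\sum_j\exp(2\pi ijl/N)f_j$, $0\le l<N$, are orthonormal, and their
projections onto $Z$ have norm $(r/N)^{1/2}$.
\end{proof}

\section{The size of the diagonalizing functionals}\label{sec:size}

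In this section $V$, $E$ and a diagonalization are given, and only the basis
is at our disposal.

\begin{lemma}\label{lem:sphere}
Let $C$ be a positive form on $\C^N$ with trace $N\tau$, and let $\xi$ be uniformly
distributed on the unit sphere. Then
$\mathbb P(C(\xi,\xi)>x\tau)\le(1-t)^{-1}\exp(-tx)$ for $x>0$ and $0<t<1$.
\end{lemma}

\begin{proof}
We may assume $\tau>0$ and $C$ diagonal. A standard complex Gaussian vector is
$g=|g|\xi$ with independent factors, and $\mathbb E|g_i|^{2r}=r!$ for $r\in\N$. Minkowski's
inequality gives $\mathbb E\,C(g,g)^r\le(N\tau)^rr!$, and Jensen's gives
$\mathbb E|g|^{2r}\ge N^r$. Hence $\mathbb E\,C(\xi,\xi)^r\le\tau^rr!$, so that
$\mathbb E\exp(tC(\xi,\xi)/\tau)\le(1-t)^{-1}$. Now use Markov's inequality.
\end{proof}

We shall use the theorem of Koml\'os \cite{Kom}: every bounded sequence in
$L^1(\mu)$ has a subsequence whose arithmetic means converge a.e.\ to an
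integrable function.

\begin{theorem}\label{th:log}
{\rm(a)} For every PSFM satisfying \eqref{eq:norm}, $V$ has an orthonormal
basis $(e_n)$ such that
\begin{equation}\label{eq:log}
 \int_\Omega\limsup_{n\to\infty}\frac1{\log n}\sum_k|\<e_n|d_k(\omega)\>|^2\,d\mu(\omega)\le1.
\end{equation}
In particular $\<e_n|d_k(\omega)\>=O(\sqrt{\log n})$ for a.e.\ $\omega$, uniformly in $k$.

{\rm(b)} There is a semispectral measure for which equality holds in
\eqref{eq:log} for every dense $V$ and every orthonormal basis of $V$.
\end{theorem}

\begin{proof}
(a) For a unit vector $v$ we have $\int C_\omega(v,v)\,d\mu\le1$. Apply Koml\'os's
theorem to the even-numbered members of some orthonormal basis of $V$. This
splits the basis into two infinite sequences $(x_i)_{i\ge1}$ and $(y_j)_{j\ge0}$ such
that the means of $C_\omega(x_i,x_i)$ converge a.e.\ to a function $w(\omega)$. By Fatou's
lemma $\int w\,d\mu\le1$.

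Let $W_j$ be spanned by $y_j$ and the $x_i$ with $2^j\le i<2^{j+1}$, and let $\tau_j(\omega)$
be the trace of $C_\omega$ on $W_j$ divided by $\dim W_j$. The series
$\sum_j2^{-j}C_\omega(y_j,y_j)$ is integrable, so its terms tend to zero a.e.
Therefore $\tau_j\to w$ a.e.

Choose a Haar distributed orthonormal basis in each $W_j$, and list these
bases consecutively as $(e_n)$, with $e_n\in W_{j(n)}$. Fix $\omega$ and $x>1$, and take
$t<1$ with $tx>1$. By Lemma~\ref{lem:sphere} the events
$C_\omega(e_n,e_n)>x\tau_{j(n)}(\omega)\log n$ have probabilities $O(n^{-tx})$, so almost surely
only finitely many occur. Let $x\downarrow1$ along a sequence and use Fubini's
theorem. For almost every choice of the bases we get
$\limsup_nC_\omega(e_n,e_n)/\log n\le w(\omega)$ for a.e.\ $\omega$.

(b) Let $\mu$ be the product of standard complex Gaussian measures on
$\Omega=\C^\N$, and let $H$ be the closed linear span of the coordinate functions
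in $L^2(\mu)$. Then $E_X(\phi,\psi)=\int_X\bar\phi\psi\,d\mu$ is a semispectral measure in $H$. Any
orthonormal sequence $(e_n)$ in $H$ consists of independent standard complex
Gaussian variables. Since $C_\omega(e_n,e_n)=|e_n(\omega)|^2$ and
$\mu(|e_n|^2>x\log n)=n^{-x}$, the Borel--Cantelli lemmas show that the upper
limit in \eqref{eq:log} is $1$ a.e. The integral is unchanged if another
dominating measure replaces $\mu$.
\end{proof}

The next result identifies the PSFMs for which the coordinates can be made
to decay. Whenever they can, they can be brought arbitrarily close to $\ell^2$.

\begin{proposition}\label{prop:dich}
The following are equivalent.
\begin{itemize}
\item[(i)] $V$ contains an orthonormal sequence $(x_i)$ such that, for every $k$,
$\<x_i|d_k(\cdot)\>\to0$ in measure.
\item[(ii)] For every gauge $h$ there is an orthonormal basis of $V$ in which
$\ket{d_k(\omega)}$ is $h$-small for all $k$ and a.e.\ $\omega$.
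\end{itemize}
\end{proposition}

\begin{proof}
The choice $h(n)=\log(n+3)$ shows that (ii) implies (i). Assume (i). If $P$
projects onto a finite dimensional subspace of $V$, then $Px_i\to0$, so the
normalized vectors $x_i-Px_i$ also have the convergence property in (i).

Let $(v_b)_{b\ge1}$ span $V$. Choose positive integers $N_b\ge N_1+\dots+N_{b-1}$ with
$h(N_b)\ge(b+1)^2$. We construct mutually orthogonal spaces $W_b$ of dimension
$N_b$. Given $V_{b-1}=W_1\oplus\dots\oplus W_{b-1}$, take a unit vector $y_b\perp V_{b-1}$ with
$v_b\in V_{b-1}+\C y_b$. By the preceding paragraph we can choose, one at a time,
$N_b-1$ orthonormal vectors $x$ orthogonal to $V_{b-1}+\C y_b$ such that
\[
 \sum_x|\<x|d_k(\omega)\>|^2\le1/N_b,\qquad k\le b,
\]
outside a set of measure at most $2^{-b}$. Let $W_b$ be spanned by these vectors
and $y_b$. Give it a basis from Lemma~\ref{lem:flat} with $Z=\C y_b$, and list the
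bases consecutively.

For a.e.\ $\omega$ and each $k$, the displayed inequality holds for large $b$, and
$\sum_bb^{-2}|\<y_b|d_k(\omega)\>|^2<\infty$. If $e_n\in W_b$, it follows that
$\sum_{l\le n}|\<e_l|d_k(\omega)\>|^2=O(b^2)$ and $\<e_n|d_k(\omega)\>=O(bN_b^{-1/2})$. Since
$N_{b-1}\le n<2N_b$, this gives (ii).
\end{proof}

\section{Test functions for a normal operator}\label{sec:test}

From now on $T$ is a possibly unbounded normal operator in a separable
infinite dimensional Hilbert space $H$. Its spectral measure is $E_0$, and $\mu$
is a finite Borel measure on $\C$ with the same null sets, so that
$\supp\mu=\sigma(T)$. The essential spectrum is non-empty if and only if $E_0(D)$ has
infinite rank for some disc $D$.

Let $Y=\C\times\N$, a disjoint union of \emph{sheets} $\C\times\{k\}$, and put $z(\lambda,k)=\lambda$.
For a Borel function $m:\C\to\N\cup\{\infty\}$ let
\[
 A=\{(\lambda,k)\in Y\mid k<m(\lambda)\},
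\]
and let $\tm$ be the restriction to $A$ of the product of $\mu$ and counting
measure. We call $m$ a \emph{multiplicity function} of $T$ if $T$ is unitarily
equivalent to multiplication by $z$ in $L^2(\tm)$. By the spectral theorem such an
$m$ exists, is unique up to $\mu$-null sets, and is a.e.\ positive. Since we want
statements valid at every point, we have to select a version.

\begin{definition}
A multiplicity function is \emph{admissible} if $A$ is $\sigma$-compact and
contained in $Y_0:=\supp\tm$.
\end{definition}

\begin{lemma}\label{lem:adm}
If $B\subset\sigma(T)$ is $\sigma$-compact and $E_0(B)=I$, there is an admissible $m$ with
$\{m\ge1\}=B$. In particular, one can have $\{m\ge1\}=\sigma(T)$.
\end{lemma}

\begin{proof}
Take any multiplicity function $m'$, and put $B_0=B$. For $l\ge1$ choose a
$\sigma$-compact set $B_l$ of full measure in $\{m'>l\}$, contained in $B\cap\{m'>l\}$
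and in the support of $\mu|_{\{m'>l\}}$. Define $m$ by $\{m>k\}=\bigcup_{l\ge k}B_l$. Then
$m=m'$ a.e., and $m$ is admissible.
\end{proof}

If the multiplicity is a.e.\ constant, the function equal to that constant on
$\sigma(T)$ and to zero elsewhere is admissible. We now fix an admissible $m$.

Call a compact set $K\subset A$ \emph{full} if $K=\supp(\tm|_K)$. Every Borel set of
positive measure contains a non-empty full set, and finite unions of full
sets are full. If $K$ is full and $U$ is open, then $\overline{K\cap U}$ is full.
Moreover, every compact $C\subset A$ lies in a full set. To see this, cover $C$ for
each $r\ge1$ by finitely many discs of radius $1/r$ centred in $C$, and adjoin to
$C$ a non-empty full subset of each disc.

\begin{lemma}\label{lem:pieces}
There are non-empty full sets $K_j$ with union $A$, and functions
$\alpha_i,\beta_i\in C_c(Y)$, $i,j\in\N$, each with values in $[0,1]$ and supported in a single
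sheet, such that:
\begin{itemize}
\item[(i)] on each $K_j$, all but finitely many $\alpha_i$ and $\beta_i$ vanish identically;
\item[(ii)] if $y\in Y\setminus A$, then $\alpha_i(y)=1$ for infinitely many $i$;
\item[(iii)] the $\beta_i$ have disjoint supports and none vanishes identically on
$Y_0$; if the essential spectrum is non-empty, $z$ is bounded on the union of
their supports.
\end{itemize}
\end{lemma}

\begin{proof}
The set $Y_0$ is infinite. Choose distinct $x_i\in Y_0$ which either have no
accumulation point or converge to a point $x_*$ different from all of them. If
the essential spectrum is non-empty, we can do so with $z(x_i)$ bounded. Take
disjoint closed discs $O_i$ centred at $x_i$, with radii tending to zero and not
containing $x_*$. Let $\beta_i$ be supported in $O_{2i}$, with $\beta_i(x_{2i})=1$. This
gives (iii).

If $x_*$ exists and lies in $A$, let $F_0$ consist of $x_*$ and a non-empty full
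subset of each $O_{2i+1}$. Otherwise let $F_0=\emptyset$. Then $F_0$ is full, and there
are full sets $F_0\subset F_1\subset\cdots$ with union $A$. For each $r$ choose a sequence in
$C_c(Y\setminus F_r)$ whose supports are locally finite in $Y\setminus F_r$, such that at each
point of $Y\setminus F_r$ some member equals $1$. Each member can be taken to have
values in $[0,1]$ and support in one sheet. We say that these functions have
\emph{level} $r$. Listing the functions of all levels as $(\alpha_i)$ gives (ii).

For $r\ge1$ cover $Y\setminus F_{r-1}$ by countably many open discs $U$ whose closures miss
$F_{r-1}$. Let $(K_j)$ list, possibly with repetitions, the non-empty sets among
$F_0$ and the $\overline{F_r\cap U}$. All $\alpha_i$ and $\beta_i$ vanish on $F_0$. Any other $K_j$ is a
compact subset of some $F_r\setminus F_{r-1}$. The functions of level at least $r$ vanish
on it, and it meets only finitely many supports of each lower level. It does
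not contain $x_*$, so it meets only finitely many $O_i$. This proves (i).
\end{proof}

For $\delta=2^{-r}$, $r\in\N$, and $a\in\delta(\Z+i\Z)$, consider in each sheet the \emph{tent}
\[
 \big(1-|\operatorname{Re}(z-a)|/\delta\big)_+\big(1-|\operatorname{Im}(z-a)|/\delta\big)_+ .
\]
Its support is the square of side $2\delta$ centred at $a$, and the tents of a fixed
mesh $\delta$ form a partition of unity. Let $\A$ be the smallest subalgebra of
$C_c(Y)$ which contains all tents and all $\alpha_i,\beta_i$, and is invariant under
multiplication by $z$ and $\bar z$. It has countable dimension, and $\A=\bigoplus_k\A_k$,
where $\A_k$ consists of the functions in $\A$ supported in the $k$th sheet.

The following lemma is the source of exactness. What matters is that the
number of auxiliary functions does not depend on the accuracy $\eta$. We use
Runge's theorem and Hilbert's lemniscate theorem \cite[Theorem 5.5.8]{Ran}.
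The latter says that if $S\subset\C$ is compact with connected complement and $U$ is
a neighbourhood of $S$, then some polynomial $q$ satisfies $|q|>\max_S|q|$ on
$\C\setminus U$.

\begin{lemma}\label{lem:runge}
Let $f,u\in\A_k$, $|u|\le1$ and $\eta>0$. There are $g_1,\dots,g_{27}\in\A_k$, bounded by $1$
and supported in $\supp u$, whose span contains $u$, with the following property.
If $\lambda\in\C$ and a linear functional $\Lambda$ on $\A$ satisfies $\Lambda(\bar zv)=\bar\lambda\Lambda(v)$ for
all $v\in\A$, then
\[
 |\Lambda(fu)-f(\lambda,k)\Lambda(u)|\le\eta\sum_{i=1}^{27}|\Lambda(g_i)|.
\]
\end{lemma}

\begin{proof}
Identify the sheet with $\C$. Choose a dyadic $\delta$ so small that $f$ oscillates by
at most $\eta/2$ on every square of side $5\delta/2$. Divide the finitely many tents of
mesh $\delta$ whose supports meet $\supp u$ into nine classes, according to the
residue of $a/\delta$ modulo $3(\Z+i\Z)$. An empty class contributes three zero
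functions. For a non-empty class, let $\chi$ be the sum of its tents, $S$ the union
of their supports, and $S'$ the union of the concentric closed squares of side
$5\delta/2$. These squares are disjoint, so $S$ and $S'$ have connected complements.

Runge's theorem, applied to a locally constant function, gives a polynomial
$p(z)$ with $|\bar p-f|\le\eta$ on $S'$. Hilbert's theorem gives a polynomial $q(z)$ with
$|q|\le1$ on $S$ and $|q|>1$ outside the interior of $S'$. On the latter closed set
$\inf|q|>1$, and $|q|\to\infty$ at infinity. Since $f$ is bounded, for a large integer $s$
we have $|\bar p-f|\le\eta|q|^s$ outside $S'$. Put
\[
 g=\chi u,\qquad g'=\eta^{-1}(f-\bar p)g,\qquad g''=\bar q^{\,s}g.
\]
These functions belong to $\A_k$ and are bounded by $1$. The assumption on $\Lambda$
gives $\Lambda(g'')=\overline{q(\lambda)}^{\,s}\Lambda(g)$ and
\[
 \Lambda(fg)-f(\lambda)\Lambda(g)=\eta\Lambda(g')+\big(\overline{p(\lambda)}-f(\lambda)\big)\Lambda(g).
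\]
The last term has modulus at most $\eta|\Lambda(g)|$ if $\lambda\in S'$, and at most $\eta|\Lambda(g'')|$
otherwise. The nine functions $g$ add up to $u$, so summation over the classes
completes the proof.
\end{proof}

The last lemma of this section is a variant of the theorem of \cite{KW}.

\begin{lemma}\label{lem:KW}
Let $K$ be a non-empty full set and $S\subset C(K)$ a subspace of finite dimension
$r$. There is a probability measure $\nu\ll\tm|_K$ such that
$\max_K|v|^2\le2r\int|v|^2d\nu$ for all $v\in S$.
\end{lemma}

\begin{proof}
We may assume $r\ge1$. Let $\mathbf v(y)$ be the column of values at $y$ of a basis of
$S$. Among the probability measures $\tau$ on $K$ choose one maximizing the
determinant of $G=\int\mathbf v\mathbf v^*d\tau$. The maximum exists by weak$^*$ compactness,
and it is positive. For $y\in K$, the derivative of
$\log\det((1-t)G+t\mathbf v(y)\mathbf v(y)^*)$ at $t=0$ equals $\mathbf v(y)^*G^{-1}\mathbf v(y)-r$ and is
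nonpositive. By the Cauchy--Schwarz inequality, $|v(y)|^2\le r\int|v|^2d\tau$ for $v\in S$.
Since $K$ is full, the probability measures $\nu\ll\tm|_K$ are weak$^*$ dense among
all probability measures on $K$. One of them therefore has Gram matrix at least
$G/2$.
\end{proof}

\section{Exact expansions for normal operators}\label{sec:exact}

Let $(e_n)$ be an orthonormal basis of $H$ whose span $V$ lies in the domain of
$T$ and is invariant under $T$ and $T^*$. As in \cite{HPY}, a non-zero
$\ket d\in V^\times$ is a \emph{generalized eigenvector} of $T$ belonging to $\lambda$ if
\[
 \<T^*\phi|d\>=\lambda\<\phi|d\>,\qquad\phi\in V.
\]
Let $\s$ be the nuclear Fr\'echet space of those $\phi\in H$ for which all the norms
\[
 \no\phi_r=\Big(\sum_n(n+1)^{2r}|\<e_n|\phi\>|^2\Big)^{1/2},\qquad r\in\N,
\]
are finite. Its antidual $\s^\times$ consists of the tempered functionals. Mapping
$e_n$ to the $n$th Hermite function identifies $\s\subset H\subset\s^\times$ with the Schwartz
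triple on $\R$. Put $\kappa=1$ if $T$ is self-adjoint and $\kappa=2$ otherwise.

\begin{theorem}\label{th:main}
Let $T$ be normal, $m$ an admissible multiplicity function, $h$ a gauge, and
$(M_n)$ a sequence of positive numbers. There is an orthonormal basis $(e_n)$ of
$H$ whose span $V$ is an invariant core for $T$ and $T^*$, and there is a
diagonalization of $E_0$ on $V$ with multiplicity $m$, such that the following
hold for every $\lambda\in\C$.
\begin{itemize}
\item[(a)] For $k<m(\lambda)$, $\ket{d_k(\lambda)}$ is a generalized eigenvector of $T$ and $T^*$
belonging to $\lambda$ and $\bar\lambda$, respectively.
\item[(b)] Each $\ket{d_k(\lambda)}$ is $h$-small.
\item[(c)] Every generalized eigenvector $\ket d$ of $T$ belonging to $\lambda$ with
$\<e_n|d\>=O(M_n)$ has the form $\sum_{k<m(\lambda)}c_k\ket{d_k(\lambda)}$, the sum being finite on each
vector of $V$. In particular there is none if $m(\lambda)=0$.
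\end{itemize}
If the essential spectrum is non-empty, and $h(n)\ge(\log\log n)^\gamma$ for some
$\gamma>\kappa$ and all large $n$, we can also achieve that
\begin{itemize}
\item[(d)] $T$ and $T^*$ map $\s$ continuously into itself.
\end{itemize}
\end{theorem}

\begin{proof}
Let $V$ consist of the restrictions to $Y_0$ of the functions in $\A$. We first
filter $V$ by finite dimensional spaces, and only then choose the weight which
embeds it in $H$.

\emph{Step 1: parameters.} Put $\rho_b=(b+1)^\kappa\log^3(b+3)$. Choose positive
integers $L_0<L_1<\cdots$ such that, with
$U_b=(b+1)^2\big(28(b+1)+L_0+\dots+L_b\big)$,
\begin{equation}\label{eq:L}
 L_b\ge2U_{b-1},\qquad\rho_b=O(h(L_{b-1})),\qquad b\ge1.
\end{equation}
This can be done recursively, since $h$ is unbounded. Under the hypotheses of
(d) we take $L_b=2^{2^{b+3}}$. Then $U_{b-1}\le3b^2L_{b-1}\le L_b/2$, and $\log\log L_{b-1}$ is
comparable to $b$, so \eqref{eq:L} holds. Put $R_b=(\sum_{n<U_b}M_n^2)^{1/2}$.

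\emph{Step 2: the filtration.} In each $\A_k$ fix a countable spanning set of
functions bounded by $1$. Let $(f_t,u_t)_{t\in\N}$ list, infinitely often, every
ordered pair of functions from the same spanning set. Choose integers
$b_0<b_1<\cdots$ such that $b_t\ge2^t$, and $|z|\le b_t$ on the supports of $u_t$ and $\alpha_t$.
Put $\eta_t=((t+1)R_{b_t})^{-1}$. Let $\Gamma_t$ consist of $\alpha_t$ and the $27$ functions given
by Lemma~\ref{lem:runge} for $f_t,u_t,\eta_t$. Define
\begin{align*}
 G_b&=\{\beta_i\mid i<L_0+\dots+L_b\}\cup\bigcup_{t:\,b_t\le b}\Gamma_t,\\
 V_b&=\lin\{z^p\bar z^qg|_{Y_0}\mid p+q\le b,\ g\in G_b\}.
\end{align*}
The $V_b$ increase, and $zV_b+\bar zV_b\subset V_{b+1}$. Their union is $V$, because
$u_t|_{Y_0}\in V_{b_t}$. By Lemma~\ref{lem:pieces}(iii), $D_b=\dim V_b$ satisfies
\begin{equation}\label{eq:D}
 L_b\le D_b\le U_b.
\end{equation}
On a fixed $K_j$, however, only finitely many $\beta_i$ are non-zero, and there are
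only $O(\log(b+3))$ indices $t$ with $b_t\le b$. If $T$ is self-adjoint, then
$z=\bar z$ on $Y_0$. Hence
\begin{equation}\label{eq:local}
 \dim(V_b|_{K_j})\le C_j(b+1)^\kappa\log(b+3).
\end{equation}
Here and below $C_j$ denotes constants independent of $b$.

\emph{Step 3: the weight.} Let $\nu_{j,s}$ be the measure given by
Lemma~\ref{lem:KW} for $V_{2^s}|_{K_j}$, and put
\[
 \nu_j=\frac{\tm|_{K_j}}{2\tm(K_j)}+\frac14\sum_{s=0}^\infty\frac{\nu_{j,s}}{(s+1)^2},\qquad
 \nu=\sum_{j=0}^\infty\varepsilon_j\nu_j .
\]
Each $\nu_j$ has mass at most $1$. We take $0<\varepsilon_j\le2^{-j-1}$ so small that
$\varepsilon_j\le2^{-j-1}\eta_t^2$ whenever $\alpha_t$ is not identically zero on $K_j$. By
Lemma~\ref{lem:pieces}(i) these are finitely many conditions for each $j$.
Writing $\no\cdot$ for the norm of $L^2(\nu)$, we get
\begin{equation}\label{eq:alpha}
 \nu(Y)\le1,\qquad\no{\alpha_t}\le\eta_t.
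\end{equation}
Using $\nu_{j,s}$ for the least $s$ with $2^s\ge b$, we obtain from \eqref{eq:local}
\begin{equation}\label{eq:BM}
 \max_{K_j}|v|^2\le C_j\rho_b\no v^2,\qquad v\in V_b.
\end{equation}

The $K_j$ cover $A$, so $\nu$ and $\tm$ are equivalent. Write $d\nu=w\,d\tm$, with $w$ Borel
and $0<w<\infty$ everywhere on $A$. Through $v\mapsto w^{1/2}v$ we identify $H$ with $L^2(\nu)$,
and $T$, $T^*$ with multiplication by $z$, $\bar z$. Since $\supp\nu=Y_0$, the space $V$
embeds in $H$. Each function in $C_c(Y)$ is a uniform limit of combinations of
tents supported in a fixed compact set, and $C_c(Y)$ is dense in
$L^2((1+|z|^2)\nu)$. Thus $V$ is an invariant core. As $A\subset Y_0$, we may define
\[
 \<d_k(\lambda)|v\>=w(\lambda,k)^{1/2}v(\lambda,k),\qquad k<m(\lambda),\ v\in V,
\]
and $\ket{d_k(\lambda)}=0$ for $k\ge m(\lambda)$. Testing with tents shows that the former
functionals are linearly independent. Each $v$ lives on finitely many sheets,
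and \eqref{eq:diag} and (a) follow directly from the definition.

\emph{Step 4: the basis.} Put $V_{-1}=\{0\}$, $D_{-1}=0$ and $W_b=V_b\ominus V_{b-1}$. By
\eqref{eq:L} and \eqref{eq:D}, $\dim W_b\ge D_b/2$. For $y\in A$ let $\zeta_{b,y}\in W_b$ be the
vector with $\<\zeta_{b,y}|v\>=v(y)$ for $v\in W_b$. For fixed $j$, the vectors $\zeta_{b,y}$,
$y\in K_j$, span a space of dimension $\dim(W_b|_{K_j})$, which is $o(\rho_b)$ by
\eqref{eq:local}. Hence there are integers $J(b)\to\infty$ such that
\[
 Z_b=\lin\{\zeta_{b,y}\mid y\in K_j,\ j<J(b)\}
\]
has dimension at most $\rho_b$. Let $(e_n)_{D_{b-1}\le n<D_b}$ be a basis of $W_b$ given by
Lemma~\ref{lem:flat} for $Z_b$. Together these form an orthonormal basis of $V$.

Let $y\in K_j$, let $b\ge1$ be so large that $j<J(b)$, and let $D_{b-1}\le n<D_b$. By
\eqref{eq:BM}, evaluation at $y$ has squared norm at most $C_j\rho_b$ on $V_b$.
Therefore
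\[
 \sum_{l\le n}|e_l(y)|^2\le C_j\rho_b,\qquad
 |e_n(y)|^2\le\frac{\rho_b}{\dim W_b}\no{\zeta_{b,y}}^2\le\frac{2C_j\rho_b^2}{n}.
\]
Since $n\ge L_{b-1}$, \eqref{eq:L} gives $\rho_b=O(h(n))$. This proves (b).

\emph{Step 5: exactness.} Let $\ket d$ be as in (c), with $|\<e_n|d\>|\le CM_n$, and put
$\Lambda(v)=\<d|v|_{Y_0}\>$ for $v\in\A$. Then $\Lambda(\bar zv)=\bar\lambda\Lambda(v)$. By \eqref{eq:D},
$|\Lambda(v)|\le CR_b\no v$ whenever $v|_{Y_0}\in V_b$. The functions in $\Gamma_t$ have norm at most
$1$, so for $f_t,u_t\in\A_k$ Lemma~\ref{lem:runge} yields
\[
 |\Lambda(f_tu_t)-f_t(\lambda,k)\Lambda(u_t)|\le27C\eta_tR_{b_t}=\frac{27C}{t+1}.
\]
Each pair recurs infinitely often. By bilinearity we conclude that
\[
 f(\lambda,k)\Lambda(u)=\Lambda(fu)=u(\lambda,k)\Lambda(f),\qquad f,u\in\A_k.
\]
Taking for $f$ a tent which does not vanish at $(\lambda,k)$, we find a number $a_k$
such that $\Lambda(u)=a_ku(\lambda,k)$ on $\A_k$. If $k\ge m(\lambda)$, then $\alpha_t(\lambda,k)=1$ for
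infinitely many $t$. For these $t$, \eqref{eq:alpha} gives
$|a_k|=|\Lambda(\alpha_t)|\le C/(t+1)$, so $a_k=0$. Thus (c) holds with
$c_k=\bar a_kw(\lambda,k)^{-1/2}$.

\emph{Step 6: continuity.} Under the hypotheses of (d) there is a constant $C$
such that $|z|\le C+b$ on the supports of all functions in $G_b$. If $b\ge1$ and
$D_{b-1}\le n<D_b$, then $Te_n\in V_{b+1}$, $\no{Te_n}\le C+b\le C+n$, and
\[
 D_{b+1}\le L_{b+2}=L_{b-1}^8\le n^8.
\]
So $\no{Te_n}_r=O((n+1)^{8r+1})$, and the Cauchy--Schwarz inequality gives
$\no{T\phi}_r\le C_r\no\phi_{8r+2}$ for $\phi\in V$. Since $T$ is closed and $V$ is dense in $\s$, this
extends to $\s$. The same argument applies to $T^*$.
\end{proof}

The choice $h(n)=\log(n+3)$, $M_n=2^n$, together with Lemma~\ref{lem:adm}, gives
the following form of the result.

\begin{corollary}\label{cor:schwartz}
Every normal operator has an orthonormal basis with invariant span in which,
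for each $\lambda\in\C$, the following are equivalent:
\begin{itemize}
\item[(i)] $\lambda\in\sigma(T)$;
\item[(ii)] a tempered generalized eigenvector of $T$ belongs to $\lambda$;
\item[(iii)] a generalized eigenvector of $T$ with coordinates in
$\bigcap_{p>2}\ell^p$ belongs to $\lambda$.
\end{itemize}
The tempered eigenspace of $T$ at $\lambda$ is also annihilated by $T^*-\bar\lambda$. Its
dimension is $m(\lambda)$, where $m$ is any prescribed admissible multiplicity function
with $\{m\ge1\}=\sigma(T)$ and infinite dimensions are not distinguished. If the
essential spectrum is non-empty, $T$ and $T^*$ can also be made continuous on $\s$.
\end{corollary}

We can also describe all the subsets of the spectrum which may occur as the
set of generalized eigenvalues.

\begin{corollary}
Let $B\subset\sigma(T)$. There is an orthonormal basis, with span invariant under $T$ and
$T^*$, in which $B$ is the set of eigenvalues of tempered generalized eigenvectors
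of $T$, if and only if $B$ is $\sigma$-compact and $E_0(B)=I$.
\end{corollary}

\begin{proof}
Sufficiency follows from Lemma~\ref{lem:adm} and Theorem~\ref{th:main}, with $h$
and $M_n$ as above. Conversely, in any such basis almost every $\lambda$ has a tempered
generalized eigenvector, by \cite[Sec.~8]{HPY}. Hence $E_0(B)=I$. For $r,l\in\N$
consider the pairs $(\lambda,d)$ which satisfy the eigenvalue equation and
\[
 |\lambda|\le r,\qquad\<e_l|d\>=1,\qquad|\<e_n|d\>|\le r(n+1)^r\quad(n\in\N).
\]
Each equation $\<T^*e_n|d\>=\lambda\<e_n|d\>$ involves finitely many coordinates, so these
pairs form a compact set in the product topology. The set $B$ is the union of
the projections of these countably many sets to $\C$.
\end{proof}

\section{Limits of the expansion}\label{sec:limits}

The gauge in Theorem~\ref{th:main} cannot be replaced by a bounded function.
Since $V$ is a core for $T^*$, a square summable generalized eigenvector is an
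ordinary eigenvector. For the same reason $p=2$ is excluded in
Corollary~\ref{cor:schwartz}.

Some growth condition is also needed in (c). This is seen by a dimension
argument familiar from algebra \cite{Ami}.

\begin{proposition}
If the eigenvectors of $T$ do not span a dense subspace of $H$, then for every
orthonormal basis with invariant span $V$, all but countably many complex
numbers are generalized eigenvalues of $T$.
\end{proposition}

\begin{proof}
A vector annihilated by a non-zero polynomial in $T^*$ is a finite sum of
eigenvectors. So some $v\in V$ is annihilated by no such polynomial. If $\lambda$ is not
a generalized eigenvalue, then $(T^*-\bar\lambda)V=V$, and $v=(T^*-\bar\lambda)v_\lambda$ for some
$v_\lambda\in V$. Applying $\prod_i(T^*-\bar\lambda_i)$ to a non-trivial linear relation between
vectors $v_{\lambda_i}$ would give a non-zero polynomial annihilating $v$. Thus the $v_\lambda$
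are linearly independent, and there are only countably many of them.
\end{proof}

We turn to the hypotheses of (d). Continuity on $\s$ implies
$\no{T\phi}\le CN^r\no\phi$ on $\lin(e_n)_{n<N}$, for some $C$ and $r$. This is impossible in any
basis for the diagonal operator with eigenvalues $2^n$. So the assumption on the
essential spectrum cannot simply be dropped. The next result shows that the
threshold $\kappa$ is sharp. Lebesgue measure here refers to $\R$ if $\kappa=1$ and to $\C$
if $\kappa=2$.

\begin{proposition}\label{prop:lower}
Let $T$ be bounded and normal, and let $(e_n)$ be any orthonormal basis such
that $T$ and $T^*$ map $\s$ continuously into itself. Let $0\le\gamma<\kappa$. For Lebesgue
almost every $\lambda$, the only $\ket d\in\s^\times$ with $\<T^*\phi|d\>=\lambda\<\phi|d\>$ for all $\phi\in\s$ and
\[
 \sum_{l\le n}|\<e_l|d\>|^2=O\big((\log\log n)^\gamma\big)
\]
is $\ket d=0$.
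\end{proposition}

\begin{proof}
Let $\mu_n=\<e_n|E_0(\cdot)e_n\>$. The Hardy--Littlewood maximal function of a finite
measure is finite almost everywhere. So for a.e.\ $\lambda$ and every $n$ there is a
constant $c$ with $\mu_n(\{|z-\lambda|<t\})\le ct^\kappa$ for all $t>0$. Fix such a $\lambda$. As
$B\to\infty$,
\begin{equation}\label{eq:poisson}
 \int\frac{d\mu_n(z)}{|z-\lambda|^2+B^{-2}}=
 \begin{cases}O(B),&\kappa=1,\\ O(\log B),&\kappa=2.\end{cases}
\end{equation}

Choose $r\ge1$ with $\no{T\phi}_1+\no{T^*\phi}_1\le C\no\phi_r$. If $P_N$ projects onto
$\lin(e_n)_{n<N}$, then $\no{(I-P_{N'})TP_N}\le CN^r/N'$, and likewise for $T^*$. Put
$N_b=2^{(2r)^b}$, $Q_0=P_{N_0}$ and $Q_b=P_{N_b}-P_{N_{b-1}}$ for $b\ge1$. Then
\begin{equation}\label{eq:off}
 \no{Q_aTQ_b}\le CN_{\max(a,b)-1}^{-1/2},\qquad|a-b|\ge2.
\end{equation}
For $\ket d$ as in the statement we have $\no{P_{N_b}d}^2=O((b+1)^\gamma)$ and
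$\sum_bQ_aTQ_bd=\lambda Q_ad$.

For an integer $B\ge1$ put $\theta_b=\min\{1,(2-b/B)_+\}$ and $x_B=\sum_b\theta_bQ_bd\in H$. Then
$\no{x_B}=O(B^{\gamma/2})$ and
\[
 (T-\lambda)x_B=\sum_{a,b}(\theta_b-\theta_a)Q_aTQ_bd,\qquad|\theta_b-\theta_a|\le|a-b|/B.
\]
The terms with $a=b+1$ are mutually orthogonal and vanish unless $b\le2B$. The
same holds for those with $a=b-1$. Together they have norm at most
$2\no TB^{-1}\no{P_{N_{2B}}d}$. By \eqref{eq:off}, the norms of the remaining terms add up
to $O(1/B)$. Thus $S=(|T-\lambda|^2+B^{-2})^{1/2}$ satisfies $\no{Sx_B}^2=O(B^{\gamma-2})$.

For fixed $n$ and large $B$,
\[
 |\<e_n|d\>|^2=|\<e_n|x_B\>|^2\le\no{S^{-1}e_n}^2\no{Sx_B}^2.
\]
The first factor on the right is the integral in \eqref{eq:poisson}. Since
$\gamma<\kappa$, the product tends to zero. Hence $\ket d=0$.
\end{proof}

Consequently, for multiplication by the variable in $L^2$ of an interval or of
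a disc, (a), (b) and (d) are incompatible if $h(n)=O((\log\log n)^\gamma)$ with $\gamma<1$
or $\gamma<2$, respectively.

\begin{remark}
Two finer points are left open. We have not decided the endpoint $\gamma=\kappa$ in (d).
Nor have we determined whether the condition $A\subset Y_0$ in the definition of
admissibility can be weakened. That condition only restricts the values which
may be prescribed for the multiplicity on a null set.
\end{remark}

\end{document}
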